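\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\m}[1]{\underline{#1}}
\newcommand{\mM}{\underline{M}}
\newcommand{\mT}{\underline{T}}
\newcommand{\mpi}{\underline{\pi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\EP}{\tilde{E}\mathcal P}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EM}{Eilenberg-Mac Lane}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Eilenberg-Mac Lane slices]{The equivariant slice filtration: when slices are Eilenberg-Mac Lane spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
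Hill showed that for a cyclic $p$-group, the slice tower of an {\EM} spectrum comes from a filtration of its Mackey functor, and Ullman extended this to all finite groups. We find the exact range of this phenomenon. For every finite group $G$, we determine the invertible spectra $L$ for which the slice tower of $L\wedge H\mM$ always comes from a filtration of $\mM$, and we give the filtration. We next give a necessary and sufficient condition for all $n$-slices to be suspensions of {\EM} spectra, and a formula for the $n$-slice of any spectrum when it holds. Two classifications follow. Every slice section is a twisted Postnikov section, up to its top homotopy Mackey functor, if and only if $G$ embeds in $SO(3)$. The twists are the spherical harmonics. The slices of all the spectra $\Sigma^VH\mM$ are suspensions of {\EM} spectra if and only if $G$ has order $4$, or is cyclic or dihedral of order not divisible by $4$. The latter groups are exactly those for which the slices of every spectrum have this form.
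\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
The slice tower is the equivariant refinement of the Postnikov tower which Hill, Hopkins, and Ravenel built, following Dugger, for their work on the Kervaire invariant \cite{HHR}, \cite{Dugger}. Postnikov layers are suspensions of {\EM} spectra, and they can be read off from homotopy groups. Slices sometimes behave in the same way. Hill defined the ``coslice filtration'' $F^\ast\mM$ of a Mackey functor and proved, for cyclic $p$-groups, a formula which in the regular indexing reads
\begin{equation}\label{eq:Hill}
P^n_n(\Sigma H\mM)\simeq \Sigma H\big(F^n\mM/F^{n+1}\mM\big)
\end{equation}
\cite[Theorem 5.8]{Hill}. Ullman proved this for all finite groups, as Hill had conjectured, and he found the dual formula for $\Sigma^{-1}H\mM$ \cite[Theorems 5.3 and 6.4]{Ullman}.

For other suspensions, the picture has been mixed. For $G=C_p$, Hill and Yarnall wrote every slice of every spectrum as a suspension of an {\EM} spectrum by a virtual representation \cite[Theorem C]{HY}, and Angeltveit worked out the towers of all $\Sigma^VH\mM$ \cite{Angeltveit}. For larger groups there are calculations with constant coefficients, such as \cite{Yarnall}, \cite{HHRZ}, \cite{Ghosh}, and \cite{Slone}. Wilson described the category of $n$-slices for any $G$ in terms of modules over a Green functor, and he showed that for $C_4$ some slices are not $RO(G)$-graded suspensions of {\EM} spectra \cite{Wilson}. Most recently, Ghosh and Kumar located the lowest and highest slices of $\Sigma^VH\mM$ \cite{GKKlein}, and they characterized $2$-slices by two Mackey functors and a $k$-invariant \cite{GKTwo}.

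Our aim is to say exactly how far \eqref{eq:Hill} extends. Let $L$ be an invertible $G$-spectrum, such as a virtual representation sphere $S^V$, and let $d_L(H)$ be the dimension of the sphere $\Phi^HL$. We call a spectrum of the form $L\wedge H\mM$ a \emph{twisted {\EM} spectrum}. To each $L$ we attach an explicit filtration $F^\ast_L$ of Mackey functors, which is Hill's for $L=S^1$. There are four results.
\begin{enumerate}
\item (Theorem~\ref{thm:Balanced}.) The formula
\[
P^n_n(L\wedge H\mM)\simeq L\wedge H\big(F^n_L\mM/F^{n+1}_L\mM\big)
\]
holds for all $\mM$ and $n$ if and only if $\big|d_L(H)-d_L(K)/[H:K]\big|\leq 1$ whenever $O^p(H)\subseteq K\subseteq H$ for a prime $p$. For any other $L$, no filtration gives such a formula.
\item (Theorem~\ref{thm:Formula}.) All $n$-slices are twisted {\EM} spectra if and only if some $L$ satisfies $\big|d_L(H)-n/|H|\big|<1$ whenever $|O^p(H)|$ divides $n$ for a prime $p$. In that case the same formula, with $\mM=\mpi_LX$, gives the $n$-slice of every spectrum $X$.
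\item (Theorems~\ref{thm:Harmonic} and~\ref{thm:Rotation}.) Every slice section $P^n$ is a twisted Postnikov section, up to its top homotopy Mackey functor, if and only if $G$ embeds in $SO(3)$. For these groups, which include all cyclic groups, the whole slice tower of any spectrum is given by twisting with spherical harmonics.
\item (Theorem~\ref{thm:Classification}.) Every slice of every $\Sigma^VH\mM$ is a twisted {\EM} spectrum if and only if $G$ has order $4$, or is cyclic or dihedral of order not divisible by $4$. The same holds for every slice of every $G$-spectrum if and only if $G$ is of the second kind.
\end{enumerate}
In particular, for the cyclic $p$-groups of Hill's theorem with $p$ odd, a formula like \eqref{eq:Hill} computes all slices of all spectra.

In \S\ref{sec:Basics} we collect what we need about the slice filtration. In \S\ref{sec:Coslice} we twist the coslice filtration and prove (1), and in \S\ref{sec:Formula} we pass to arbitrary spectra and prove (2). The two classifications rest on some congruences and a little group theory, which occupy \S\ref{sec:Groups}. We then prove (3) in \S\ref{sec:Postnikov} and (4) in \S\ref{sec:Classification}, and we end with what remains open.

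\subsection{Notation}
We work with genuine spectra for a finite group $G$. The letters $H$, $J$, and $K$ denote subgroups, $e$ is the trivial group, and $D_{2m}$ is dihedral of order $2m$, with $D_4=C_2\times C_2$. As usual, $O^p(H)$ is the smallest normal subgroup of $H$ whose quotient is a $p$-group. We write
\[
K\preceq H\quad\text{if}\quad O^p(H)\subseteq K\subseteq H\ \text{ for some prime } p.
\]
For $p$-groups this is just inclusion. The regular and reduced regular representations are $\rho_G$ and $\bar\rho_G$, restriction is $i_H^\ast$, and we abbreviate $\mM(G/H)$ to $\mM(H)$. A spectrum is $k$-connective if its homotopy vanishes below degree $k$, and $k$-truncated if it vanishes above degree $k$.

The letter $L$ always denotes an invertible $G$-spectrum. We put
\[
w_L(H)=|H|\cdot d_L(H)\quad\text{and}\quad \mpi_{L+k}X=\mpi_k(L^{-1}\wedge X),
\]
and we write $V$ for $L$ when $L=S^V$. We say that $X$ is \emph{$L$-EM} if $\mpi_{L+k}X=0$ for $k\neq0$, that is, if $X\simeq L\wedge H\mM$ for some $\mM$. This property passes to retracts, extensions, and restrictions.

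\section{Recollections on the slice filtration}\label{sec:Basics}
The material in this section is known. We use Ullman's regular slice filtration. The tower of $X$ in \cite{HHR} and \cite{Hill} is a shift of the regular tower of $\Sigma X$ \cite[Proposition 3.1]{Ullman}.

\begin{defn}
Let $\tau_{\geq n}$ be the subcategory generated under colimits and extensions by the spectra $G_+\wedge_HS^{k\rho_H}$ with $k|H|\geq n$. We write $X\geq n$ if $X\in\tau_{\geq n}$, and $X\leq n-1$ if $[Y,X]^G=0$ for all $Y\geq n$. An \emph{$n$-slice} is a spectrum which is both $\geq n$ and $\leq n$.
\end{defn}

There is a unique cofiber sequence $P_nX\to X\to P^{n-1}X$ with $P_nX\geq n$ and $P^{n-1}X\leq n-1$. The $n$-slice $P^n_nX$ is the cofiber of $P_{n+1}X\to P_nX$. We use the following properties.
\begin{itemize}
\item The slice tower commutes with restriction, induction, wedges, and sequential colimits, and $\Sigma^{\rho_G}$ shifts it by $|G|$. For the trivial group it is the Postnikov tower. We have $X\geq0$ exactly when $X$ is $0$-connective, and $X\leq0$ exactly when $X$ is $0$-truncated \cite[\S4]{HHR}, \cite[\S\S2--3]{Ullman}.
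\item For $N\lhd G$, the pullback $\phi_N^\ast$ from $G/N$-spectra to $G$-spectra extends homotopy Mackey functors by zero. It satisfies $X\wedge\phi_N^\ast Y\simeq\phi_N^\ast(\Phi^NX\wedge Y)$ \cite[\S4]{Hill} and $P^{k|N|}_{k|N|}\phi_N^\ast Y\simeq\phi_N^\ast P^k_kY$ \cite[Corollary 4.5]{Ullman}.
\item The Brown-Comenetz dual $IX$ has $\mpi_kIX=(\mpi_{-k}X)^\vee$, where $(-)^\vee$ is the $\mathbb Q/\Z$-dual with restrictions and transfers exchanged. We have $X\geq n$ if and only if $IX\leq-n$, and $X\leq n$ if and only if $IX\geq-n$. Hence $P^n_nIX\simeq IP^{-n}_{-n}X$ \cite[\S I.7]{UllmanThesis}. Since $I(L\wedge X)\simeq L^{-1}\wedge IX$, a spectrum $X$ is $L$-EM if and only if $IX$ is $L^{-1}$-EM.
\end{itemize}

\subsection{Testing one subgroup at a time}
Let $\mathcal P_H$ be the family of proper subgroups of $H$. Alongside the geometric fixed points $\Phi^HX=(\EP_H\wedge i_H^\ast X)^H$, we use
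\[
\Psi^HX=F(\EP_H,i_H^\ast X)^H .
\]
Since $i_H^\ast L\wedge\EP_H\simeq\Sigma^{d_L(H)}\EP_H$, both functors turn $L\wedge(-)$ into suspension by $d_L(H)$. Following Hill, we call an $H$-spectrum \emph{geometric} if its restrictions to all proper subgroups are contractible. For such a spectrum, $\Phi^HX\simeq X^H\simeq\Psi^HX$. The algebraic counterparts of the two functors are
\[
\Phi_0^H\mM=\mM(H)\Big/\sum_{K\subsetneq H}\tr_K^H\mM(K)\quad\text{and}\quad\Psi_0^H\mM=\bigcap_{K\subsetneq H}\ker\res^H_K .
\]

The first half of the next statement is \cite[Theorem A]{HY}. The second is a formal consequence, in the spirit of \cite[\S1]{Wilson}.

\begin{prop}\label{prop:Test}
We have $X\geq n$ if and only if $\Phi^HX$ is $\lceil n/|H|\rceil$-connective for all $H$. We have $X\leq n$ if and only if $\Psi^HX$ is $\lfloor n/|H|\rfloor$-truncated for all $H$.
\end{prop}
\begin{proof}
We prove the second half. The group $\pi_k\Psi^HX$ consists of maps out of $G_+\wedge_H\Sigma^k\EP_H$, which is $\geq k|H|$. This gives necessity. For sufficiency, let $Y\geq n+1$. By induction on $|G|$, the space of maps $G/H_+\wedge Y\to X$ is contractible for all proper $H$, so $[E\mathcal P_{G+}\wedge Y,X]^G=0$. Also $[\EP_G\wedge Y,X]^G=[\Phi^GY,\Psi^GX]=0$, because $\lceil(n+1)/|G|\rceil=\lfloor n/|G|\rfloor+1$.
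\end{proof}

\begin{cor}\label{cor:Test}
The spectrum $L^{-1}\wedge X$ is $0$-connective if and only if every $\Phi^HX$ is $d_L(H)$-connective, and then $\pi_{d_L(H)}\Phi^HX\cong\Phi_0^H\mpi_LX$. It is $0$-truncated if and only if every $\Psi^HX$ is $d_L(H)$-truncated, and then $\pi_{d_L(H)}\Psi^HX\cong\Psi_0^H\mpi_LX$.
\end{cor}
\begin{proof}
We may take $L=S^0$ and apply the proposition with $n=0$. The two isomorphisms hold because we may take the $1$-skeleton of $\EP_H$ to be the cofiber of $\bigvee_{K\subsetneq H}H/K_+\to S^0$.
\end{proof}

\subsection{Blocks}
Fix a prime $p$ and a subgroup $N$ with $O^p(N)=N$. The \emph{block} $b=(p,N)$ consists of the subgroups $H$ with $O^p(H)$ conjugate to $N$. If $H\in b$, then the subgroups of $H$ lying in $b$ are those containing $O^p(H)$.

Recall that the mark at $H$ of a finite $G$-set is its number of $H$-fixed points. By Dress \cite{Dress}, the localized Burnside ring $A(G)_{(p)}$ has an idempotent $e_b$ whose mark is $1$ at the subgroups in $b$ and $0$ at the others. Put $X_b=e_bX_{(p)}$ and $\mM_b=e_b\mM_{(p)}$. These functors are exact, and a spectrum $X$ is contractible if all $X_b$ are.

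Choose an integer $k$ prime to $p$ with $ke_b\in A(G)$. Then $X_b=X_{(p)}[(ke_b)^{-1}]$ is a sequential colimit of copies of $X$, so $(-)_b$ commutes with the slice tower. The Burnside ring acts on $\Phi^H$ and $\Psi^H$ through the mark at $H$. Therefore
\begin{equation}\label{eq:Block}
\Phi^HX_b\simeq(\Phi^HX)_{(p)}\ \text{ if } H\in b,\qquad \Phi^HX_b\simeq\ast\simeq\Psi^HX_b\ \text{ if }H\notin b.
\end{equation}

\begin{lemma}\label{lem:Vanish}
If $\Phi_0^K\mT=0$ for all $K\preceq H$, then $\Phi^HH\mT\simeq\ast$.
\end{lemma}
\begin{proof}
Let $p$ be any prime, and let $b$ be the block at $p$ containing $H$. By hypothesis and \eqref{eq:Block}, we have $\Phi_0^K\mT_b=0$ for every $K\subseteq H$. By induction on $|K|$, we get $\mT_b(K)=0$ for every $K\subseteq H$. Hence $(\Phi^HH\mT)_{(p)}\simeq\Phi^HH\mT_b\simeq\ast$.
\end{proof}

\section{The slices of $L\wedge H\mM$}\label{sec:Coslice}
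\subsection{The twisted coslice filtration}
Hill's filtration is built from restrictions, and Ullman's dual filtration is built from transfers. We let the sphere $L$ decide which of the two to use at each subgroup.

\begin{defn}
Define $F^n_L\mM(H)\subseteq\mM(H)$, by induction on $|H|$, as
\[
F^n_L\mM(H)=\begin{cases}
\big\{x \ \big|\ \res^H_Kx\in F^n_L\mM(K)\text{ for all }K\subsetneq H\big\} & w_L(H)\geq n,\\[2pt]
\sum_{K\subsetneq H}\tr_K^HF^n_L\mM(K) & w_L(H)<n.
\end{cases}
\]
\end{defn}

For $L=S^1$, this consists of the elements which restrict to zero on all subgroups of order less than $n$. For $L=S^{-1}$, it is generated by the values on subgroups of order at most $-n$.

\begin{lemma}\label{lem:Filtration}
The $F^n_L\mM$ form a finite decreasing filtration of $\mM$ by subMackey functors, and $F^n_L(\mM_b)=(F^n_L\mM)_b$. Moreover, $F^n_L\mM$ is the only subMackey functor $\mT$ such that
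\[
\Phi_0^H\mT=0\ \text{ when } w_L(H)<n,\qquad\Psi_0^H(\mM/\mT)=0\ \text{ when }w_L(H)\geq n.
\]
\end{lemma}
\begin{proof}
The definition is invariant under conjugation. Suppose that $F^n_L\mM$ is closed under restrictions and transfers between proper subgroups of $H$. By the double coset formula, the second group in the definition is contained in the first. Either one therefore receives all transfers and restricts correctly, so by induction we have a subMackey functor. The same containment gives $F^{n+1}_L\subseteq F^n_L$ by induction. Clearly $F^n_L\mM=\mM$ for $n\leq\min w_L$ and $F^n_L\mM=0$ for $n>\max w_L$.

Restrictions and transfers are $A(G)$-linear, so the construction commutes with the flat base change $(-)_b$. Finally, the displayed conditions say exactly that $\mT$ satisfies the defining recursion.
\end{proof}

\subsection{Balanced spheres}
\begin{defn}
We call $L$ \emph{balanced} if $|w_L(H)-w_L(K)|\leq|H|$ for all $K\preceq H\subseteq G$.
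\end{defn}

\begin{thm}\label{thm:Balanced}
For any finite group $G$ and any $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is balanced.
\item For all $\mM$ and $n$, the map $L\wedge HF^n_L\mM\to L\wedge H\mM$ is the slice cover $P_n$, so that
\[
P^n_n(L\wedge H\mM)\simeq L\wedge H\big(F^n_L\mM/F^{n+1}_L\mM\big).
\]
\item For all $\mM$, every slice of $L\wedge H\mM$ is $L$-EM.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). We claim that if $\Phi_0^H\mT=0$ whenever $w_L(H)<n$, then $L\wedge H\mT\geq n$. We apply Proposition~\ref{prop:Test} to $Y=\Phi^H(L\wedge H\mT)$, which is $d_L(H)$-connective. This suffices if $w_L(H)\geq n$. Otherwise $Y$ is $(d_L(H)+1)$-connective. If some $K\preceq H$ has $w_L(K)\geq n$, this again suffices, because
\[
(d_L(H)+1)|H|\geq w_L(K)\geq n.
\]
If there is no such $K$, then $Y\simeq\ast$ by Lemma~\ref{lem:Vanish}. This proves the claim.

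In particular, $L\wedge HF^n_L\mM\geq n$. Let $\m{N}=\mM/F^n_L\mM$. Then $\Phi_0^H(\m N^\vee)=(\Psi_0^H\m N)^\vee$ vanishes whenever $w_{L^{-1}}(H)<1-n$. As $L^{-1}$ is also balanced, the claim gives $L^{-1}\wedge H\m N^\vee\geq1-n$. By duality, $L\wedge H\m N\leq n-1$, and (2) follows.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(2). The spectrum $L\wedge H\mM$ is $\geq\min w_L$ and $\leq\max w_L$, so its slice tower is finite. Thus $P_n(L\wedge H\mM)$ and $P^{n-1}(L\wedge H\mM)$ are $L$-EM. They are therefore $L\wedge H\mT$ and $L\wedge H(\mM/\mT)$ for some $\mT\subseteq\mM$. By Proposition~\ref{prop:Test} and Corollary~\ref{cor:Test}, $\mT$ satisfies the conditions of Lemma~\ref{lem:Filtration}.

(3)$\Rightarrow$(1). Condition (3) passes to subgroups, since every $H$-Mackey functor is a retract of the restriction of its induction. It passes from $L$ to $L^{-1}$ by duality. So it is enough to show that $w_L(K)\leq w_L(G)+|G|$ when $O^p(G)\subseteq K\subsetneq G$.

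Let $\m B$ be the $K$-Mackey functor with value $\F_p$ at $K$ and $0$ at proper subgroups, and let $\m D$ be its induction to $G$. Then $\Phi^JH\m D\simeq\ast$ unless $J$ is conjugate to $K$. We have $\m D(G)=\F_p$, and $A(G)$ acts on this through the mark at $K$. For a proper subgroup $J$,
\[
|(G/J)^K|\equiv|(G/J)^{O^p(G)}|\equiv|(G/J)^G|=0\pmod p .
\]
Let $\m R\subseteq\m D$ be generated by a non-zero $x\in\m D(G)$, so that $\m R(J)=A(J)\cdot\res^G_Jx$. For proper $J$, the congruence gives $\tr_J^G(a\cdot\res^G_Jx)=\tr_J^G(a)\cdot x=0$. Hence $\Phi_0^G\m R=\F_p$.

Put $\mT=\m D/\m R$ and $n=w_L(K)$. Then $\Phi^GH\mT\simeq\Sigma\Phi^GH\m R$ has $\pi_1\neq0$. On the other hand, $\Phi_0^J\mT=0$ unless $J$ is conjugate to $K$, so $F^n_L\mT=\mT$. By (2), $L\wedge H\mT\geq n$, and therefore $(d_L(G)+1)|G|\geq n$.
\end{proof}

The spheres $S^1$ and $S^{-1}$ are always balanced, and these cases are the theorems of Hill and Ullman. For $G\neq e$ and $|k|\geq2$, the sphere $S^k$ is balanced only when $G=C_2$ and $k=\pm2$. Non-trivial representations give many more examples. We will see that a cyclic group has a balanced sphere in every odd dimension.

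\subsection{An example}
Let $G=C_9$, let $\lambda$ be a faithful two-dimensional representation, and let $V=1+2\lambda$. The values of $w_V$ at $e$, $C_3$, and $C_9$ are $5$, $3$, and $9$. So $S^V$ is balanced, and $\Sigma^VH\mM$ has slices only in these three degrees. We have $F^3_V\mM=\mM$, and the other two steps are as follows.
\[
\begin{array}{c|ccc}
 & e & C_3 & C_9\\ \hline
F^5_V\mM & \mM(e) & \tr\mM(e) & \{x\mid \res^{C_9}_{C_3}x\in\tr\mM(e)\}\\[2pt]
F^9_V\mM & 0 & 0 & \ker\res^{C_9}_{C_3}
\end{array}
\]
The step $F^5_V$ uses both a transfer and a restriction. For the Burnside Mackey functor, the quotient in degree $3$ is the pullback $\phi^\ast_{C_3}\m\Z$ of the constant functor. The quotient in degree $5$ is the dual constant functor $\m\Z^\ast$, generated by the free orbits. The quotient in degree $9$ is a single copy of $\Z$, generated by $[C_9/C_3]-3$.

\section{Slices of arbitrary spectra}\label{sec:Formula}
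We now fix a degree $n$ and let the spectrum vary. When $|G|$ divides $n$, slices are governed by the representation $\frac n{|G|}\rho_G$. In general we look for a sphere which approximates it.

\begin{defn}
We say that $L$ is \emph{$n$-regular at $H$} if $\big|d_L(H)-n/|H|\big|<1$, and that $L$ is \emph{$n$-regular} if this holds for all $H$. A subgroup $H$ is \emph{$n$-visible} if $|O^p(H)|$ divides $n$ for some prime $p$.
\end{defn}

Subgroups of prime power order are always $n$-visible. An $n$-regular $L$ is balanced: for $K\subseteq H$ and $a=\lfloor n/|H|\rfloor$, both $d_L(H)$ and $d_L(K)/[H:K]$ lie in $[a,a+1]$.

\subsection{Twisted Postnikov sections}
Given $X$, put $\mM=\mpi_LX$, and let $Y$ be the connective cover of $L^{-1}\wedge X$. Let $Q_nX$ be the smash product of $L$ with the fiber of $Y\to H(\mM/F^n_L\mM)$, and let $Q^{n-1}X$ be the cofiber of $Q_nX\to X$. Thus
\[
\mpi_{L+k}Q^{n-1}X=\begin{cases}\mpi_{L+k}X & k<0,\\ \mM/F^n_L\mM & k=0,\\ 0 & k>0,\end{cases}
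\]
and the cofiber of $Q_{n+1}X\to Q_nX$ is $L\wedge H(F^n_L\mM/F^{n+1}_L\mM)$. These functors commute with $(-)_b$. The construction is an instance of tilting in the sense of Happel, Reiten, and Smal{\o} \cite{HRS}.

\begin{lemma}\label{lem:Tilt}
If $\lceil n/|H|\rceil-d_L(H)\in\{0,1\}$ for all $H$, then $Q_nX\simeq P_nX$ and $Q^{n-1}X\simeq P^{n-1}X$ for all $X$. If the hypothesis holds for all $H$ in a block $b$, then the conclusion holds for all $X_b$.
\end{lemma}
\begin{proof}
Let $c=\lceil n/|H|\rceil$. The hypothesis says that $c=d_L(H)$ if $w_L(H)\geq n$, and that $c=d_L(H)+1$ if $w_L(H)<n$. In both cases, Corollary~\ref{cor:Test} and Lemma~\ref{lem:Filtration} show that $\Phi^HQ_nX$ is $c$-connective and that $\Psi^HQ^{n-1}X$ is $(c-1)$-truncated. Since $c-1=\lfloor(n-1)/|H|\rfloor$, Proposition~\ref{prop:Test} gives $Q_nX\geq n$ and $Q^{n-1}X\leq n-1$. For $X_b$, the subgroups outside $b$ impose no condition, by \eqref{eq:Block}.
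\end{proof}

If $L$ is $n$-regular at $H$, then the hypothesis at $H$ holds for both $n$ and $n+1$.

\subsection{The subgroups that slices see}
\begin{lemma}\label{lem:Invisible}
If $A$ is an $n$-slice and $b=(p,N)$ is a block with $|N|\nmid n$, then $A_b\simeq\ast$.
\end{lemma}
\begin{proof}
Otherwise, let $K$ be minimal with $i_K^\ast A_b\not\simeq\ast$. This restriction is geometric, so $\Phi^KA_b\simeq\Psi^KA_b\not\simeq\ast$. By \eqref{eq:Block} we have $K\in b$, so $|N|$ divides $|K|$. By Proposition~\ref{prop:Test} we have $\lceil n/|K|\rceil\leq\lfloor n/|K|\rfloor$, so $|K|$ divides $n$.
\end{proof}

Thus $\Phi^H$ kills all $n$-slices unless $H$ is $n$-visible. At visible subgroups, by contrast, the bound in Proposition~\ref{prop:Test} is attained by a slice.

\begin{prop}\label{prop:Sharp}
If $H$ is $n$-visible, then there is an $n$-slice $A$ with $\pi_{\lceil n/|H|\rceil}\Phi^HA\neq0$.
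\end{prop}
\begin{proof}
By inducing up, we may assume that $H=G$. By pulling back from $G/O^p(G)$, where $|O^p(G)|$ divides $n$, we may assume that $G$ is a $p$-group. The case $G=e$ is clear, so let $G\neq e$. After suspending by a multiple of $\rho_G$, we may assume that $1\leq n\leq|G|$.

We use one of Wilson's slice spheres \cite{Wilson}. For a finite $G$-set $T$, let $C(T)$ be the cofiber of $T_+\to S^0$. Then $\Phi^KC(T)$ is $S^0$ if $T^K$ is empty, and it is a wedge of $|T^K|-1$ circles otherwise. Put
\[
T_j=\coprod_{j|K|<n}G/K\qquad\text{and}\qquad W=S^1\wedge C(T_1)\wedge\dots\wedge C(T_{n-1}).
\]
Each $\Phi^KW$ is a finite wedge of spheres of dimension $\lceil n/|K|\rceil$. Hence $W\geq n$, and $A=P^nW$ is an $n$-slice. The underlying homotopy group $\Lambda=\pi_n^eA=\pi_n^eW$ is free abelian of rank $\prod_j(|T_j|-1)$. No $T_j$ has a $G$-fixed point, so this rank is prime to $p$.

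Suppose that $\pi_1\Phi^GA=0$, and let $T=\coprod_{K\subsetneq G}G/K$. Then $\Phi^K(C(T)\wedge A)$ is $(\lceil n/|K|\rceil+1)$-connective for every $K$, including $K=G$. Smashing with the Spanier-Whitehead dual of $W$ gives a spectrum whose geometric fixed points are all $1$-connective. Thus $[W,C(T)\wedge A]^G=0$, and $W\to A$ lifts to $T_+\wedge A$. Since $T_+\wedge A\leq n$, the lift factors through $A$ and gives a section of $T_+\wedge A\to A$.

On underlying homotopy, we get an equivariant section $x\mapsto\sum_tt\otimes s_t(x)$ of $\Z[T]\otimes\Lambda\to\Lambda$. Here $\sum_ts_t=1$ and $s_{gt}=gs_tg^{-1}$. The trace of $s_t$ is therefore constant on each orbit of $T$, and these orbits have size divisible by $p$. So $p$ divides the rank of $\Lambda$, a contradiction.
\end{proof}

\subsection{The formula}
\begin{thm}\label{thm:Formula}
For any finite group $G$, any integer $n$, and any $L$, the following are equivalent.
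\begin{enumerate}
\item $L$ is $n$-regular at every $n$-visible subgroup.
\item For every $G$-spectrum $X$, there is a natural equivalence
\[
P^n_nX\simeq L\wedge H\big(F^n_L\mpi_LX\big/F^{n+1}_L\mpi_LX\big).
\]
\item Every $n$-slice is $L$-EM.
\end{enumerate}
Such an $L$ exists if and only if every $n$-slice is a twisted {\EM} spectrum.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $\mM=\mpi_LX$, let $\m U=F^n_L\mM/F^{n+1}_L\mM$, and consider the natural maps
\[
X\longleftarrow Q_nX\longrightarrow L\wedge H\m U.
\]
We show that $L\wedge H\m U$ is an $n$-slice and that both maps induce equivalences on $P^n_n$. This can be checked after applying $(-)_b$ for each block $b=(p,N)$.

If $|N|$ divides $n$, then every member of $b$ is $n$-visible. By Lemma~\ref{lem:Tilt} for $n$ and $n+1$, the diagram becomes $X_b\leftarrow P_nX_b\to P^n_nX_b$, and we are done.

If $|N|$ does not divide $n$, then by Lemma~\ref{lem:Invisible} it suffices to show that $\m U_b=0$. If not, let $H$ be minimal with $\m U_b(H)\neq0$. Then $\Phi_0^H\m U_b$ and $\Psi_0^H\m U_b$ are non-zero, and $H\in b$. Since $\m U_b$ is a quotient of $F^n_L\mM_b$, Lemma~\ref{lem:Filtration} gives $w_L(H)\geq n$. Since it is a subfunctor of $\mM_b/F^{n+1}_L\mM_b$, the same lemma gives $w_L(H)\leq n$. Thus $|H|$ divides $n$, and so does $|N|$, a contradiction.

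(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Let $H$ be $n$-visible. The slice in Proposition~\ref{prop:Sharp} is $L$-EM, so $d_L(H)\leq\lceil n/|H|\rceil$ by Corollary~\ref{cor:Test}. By duality every $(-n)$-slice is $L^{-1}$-EM, so also $-d_L(H)\leq\lceil-n/|H|\rceil$. Together these say that $L$ is $n$-regular at $H$.

For the last statement, suppose that for each equivalence class of $L$ there is an $n$-slice $A_L$ which is not $L$-EM. These classes form a set, and $\bigvee_LA_L$ is an $n$-slice which is not $L$-EM for any $L$.
\end{proof}

\begin{cor}
Under these conditions, $\mpi_L$ is an equivalence from the category of $n$-slices to the category of Mackey functors $\mM$ with $\Phi_0^H\mM=0$ when $w_L(H)<n$ and $\Psi_0^H\mM=0$ when $w_L(H)>n$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:Filtration}, these conditions hold for $F^n_L\mM/F^{n+1}_L\mM$, and they hold for $\mM$ exactly when $F^n_L\mM=\mM$ and $F^{n+1}_L\mM=0$.
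\end{proof}

\begin{remark}
Taking $L=S^{j\rho_G}$ gives the familiar formula
\begin{equation}\label{eq:Regular}
P^{j|G|}_{j|G|}X\simeq\Sigma^{j\rho_G}H\mpi_{j\rho_G}X.
\end{equation}
The cases $L=S^{j\rho_G\pm1}$ are due to Hill-Hopkins-Ravenel and Ullman, and the formula for $G=C_p$ is \cite[Theorem C]{HY}. Wilson observed that an invertible slice sphere yields a description by Mackey functors \cite[\S0]{Wilson}. That is the case in which $d_L(H)$ always rounds $n/|H|$ up. The applications below depend on the freedom to round up at some subgroups and down at others.
\end{remark}

\section{Dimension functions and rotation groups}\label{sec:Groups}
To apply these criteria, we need to know which functions $d_L$ can occur.

\subsection{Congruences}
Parts (a)--(c) below are the Borel-Smith conditions \cite[III.4--5]{tomDieck}. Part (d) is a signed form of a relation used by Bauer \cite{Bauer}; see also \cite[\S9]{GY}. We include a proof, since we need the sign.

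\begin{lemma}\label{lem:BS}
Let $d=d_L$ and $K\lhd H\subseteq G$.
\begin{enumerate}
\item[(a)] If $H/K$ has odd prime order, then $d(K)-d(H)$ is even.
\item[(b)] If $H/K\cong C_p\times C_p$, then $d(K)+p\,d(H)=\sum_{K\subsetneq J\subsetneq H}d(J)$.
\item[(c)] If $H/K$ is $C_4$ (respectively $Q_8$) and $J/K$ is its subgroup of order $2$, then $d(K)-d(J)$ is divisible by $2$ (respectively $4$).
\item[(d)] Let $H/K$ have odd prime order $p$. If $g$ normalizes $H$ and $K$ and acts on $H/K$ by $a\in\F_p^\times$, then $a^{(d(K)-d(H))/2}=\pm1$. If the order of $g$ is a power of $2$, the sign is $(-1)^{d(\langle K,g\rangle)-d(\langle H,g\rangle)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fausk, Lewis, and May \cite{FLM}, $L\simeq\Sigma^{-V}\Sigma^\infty B$, where $B$ is a finitely dominated based $G$-CW complex whose fixed sets have the homotopy types of spheres. The assertions are preserved by differences of functions $d$, so we may take $L=\Sigma^\infty B$. By passing to a mapping telescope, we may take $B$ finite dimensional. Now (a)--(c) are the cited results.

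For (d), put $Y=B^K$, $C=H/K$, and $2k=d(K)-d(H)$. Let $\omega_K$ and $\omega_H$ be the degrees of $g$ on $Y$ and $Y^C$. By the localization theorem, the $g$-equivariant restriction map $\tilde H^\ast_C(Y;\F_p)\to\tilde H^\ast_C(Y^C;\F_p)$ in Borel cohomology is an isomorphism in large degrees. In degree $d(K)+2j$, it reads
\[
H^{2j}(C;\F_p)\otimes\tilde H^{d(K)}(Y)\cong H^{2j+2k}(C;\F_p)\otimes\tilde H^{d(H)}(Y^C).
\]
The element $g$ acts on the polynomial generator of $H^\ast(C;\F_p)$ by $a^{\pm1}$. Hence $a^k=\omega_K\omega_H$.

Now let $\Gamma=\langle g\rangle$ be a $2$-group. The chain complex of $(Y,Y^\Gamma)$ with $2$-adic coefficients is a homotopy retract of a bounded complex of finite sums of modules $\Z_2[\Gamma/J]$ with $J\neq\Gamma$. If $f$ is the associated homotopy idempotent, then $f^{m!}$ converges to an idempotent chain map with the same effect on homology. By Krull-Schmidt, its image again consists of sums of these indecomposable modules, and $g$ has trace zero on them. Thus $g$ has the same Lefschetz number on $Y$ as on $Y^\Gamma$. This says that $\omega_K=(-1)^{d(K)-d(\langle K,g\rangle)}$. The same holds for $H$, and (a) finishes the proof.
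\end{proof}

Parts (b) and (c) show that if $K\lhd H$ has index $4$, then
\begin{equation}\label{eq:Four}
d(K)\equiv\sum_{K\subsetneq J\subsetneq H}d(J)\pmod2,
\end{equation}
where the sum has one or three terms. For a cyclic subgroup $C=C_p\times C_q$, with $p\neq q$ prime, we put
\[
\Delta(C)=d(e)-d(C_p)-d(C_q)+d(C).
\]

\begin{cor}\label{cor:Delta}
Suppose that $p$ is odd and that an element $g$ of $2$-power order inverts $C_p$ and centralizes $C_q$. If $q=2$, suppose also that $C_q\subseteq\langle g\rangle$. Then $4$ divides $\Delta(C)$.
\end{cor}
\begin{proof}
Applying (d) to $e\lhd C_p$ and to $C_q\lhd C$ gives
\[
\Delta(C)/2\equiv\big(d(\langle g\rangle)-d(\langle C_q,g\rangle)\big)-\big(d(\langle C_p,g\rangle)-d(\langle C,g\rangle)\big)\pmod2 .
\]
Both differences are zero if $q=2$, and both are even by (a) if $q$ is odd.
\end{proof}

\subsection{Recognizing rotation groups}
The finite subgroups of $SO(3)$ are the cyclic and dihedral groups, $A_4$, $S_4$, and $A_5$. We will recognize them from the following conditions, in which $p$ and $q$ range over distinct odd primes.
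\begin{enumerate}
\item[(G1)] $G$ contains no $C_p\times C_p$.
\item[(G2)] Every element normalizing a subgroup of order $p$ acts on it by $\pm1$.
\item[(G3)] $G$ contains no $C_q\times D_{2p}$.
\item[(G4)] $G$ contains no $Q_8$, $C_2\times C_4$, $C_2^3$, or $C_2^2\times C_p$.
\item[(G5)] No element of order $2^r\geq4$ inverts a subgroup of order $p$.
\end{enumerate}
We use two classical theorems. By Miller and Moreno \cite{MM}, a minimal non-cyclic finite group is elementary abelian of rank two, is $Q_8$, or is a non-abelian semidirect product of a normal subgroup of prime order by a cyclic group whose order is a power of another prime. By Frobenius \cite[Theorem 7.4.5]{Gorenstein}, a finite group has a normal $2$-complement if the normalizer of each $2$-subgroup acts on it through a $2$-group.

\begin{prop}\label{prop:Recognize}
A finite group satisfying \textup{(G1)--(G5)} embeds in $SO(3)$.
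\end{prop}
\begin{proof}
By (G1) and (G4), every abelian subgroup is cyclic or $C_2^2$. By Miller-Moreno, (G1), (G2), (G4), and (G5), every non-cyclic subgroup contains $C_2^2$ or some $D_{2p}$ with $p$ an odd prime.

\emph{An element $x$ of order greater than $2$ has cyclic centralizer.} After passing to a power, we may assume that the order of $x$ is $4$ or an odd prime. It cannot centralize $C_2^2$, by our list of abelian subgroups. If it centralized $D_{2p}$, which has trivial center, then $G$ would contain $\langle x\rangle\times D_{2p}$. This is excluded by (G1), (G3), and (G4). It follows that $C_G(x)$ is the only maximal cyclic subgroup containing $x$.

\emph{If $C$ is a maximal cyclic subgroup of order greater than $2$, then $N_G(C)$ is $C$ or is dihedral of order $2|C|$.} Choose $x\in C$ of order $4$ or an odd prime, so that $C=C_G(x)$. Any $g\in N_G(C)\setminus C$ inverts $x$, by (G2) in the odd case, so the index is at most $2$. The element $g^2\in C$ has order at most $2$, since otherwise $g\in C_G(g^2)=C$. If $g$ had order $4$, then either (G5) would fail or $\langle x,g\rangle$ would be $Q_8$. So all such $g$ are involutions, and $N_G(C)$ is dihedral. In particular, a subgroup with a cyclic normal subgroup $B$ of order greater than $2$ is cyclic or dihedral, because it normalizes $C_G(B)$.

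\emph{The centralizer $Z$ of an involution $z$ is cyclic or dihedral.} A $2$-subgroup of $G$ has a self-centralizing abelian normal subgroup. Either this is cyclic of order greater than $2$, or the $2$-subgroup has order at most $8$. By the previous step and (G4), every $2$-subgroup is therefore cyclic or dihedral. Among these, only $C_2^2$ has a non-trivial automorphism of odd order. Any $C_2^2$ in $Z$ contains $z$, by (G4), so $Z$ cannot induce this automorphism. By Frobenius, $Z$ has a normal $2$-complement. It is cyclic, since every non-cyclic subgroup has even order. If it is non-trivial, the previous step applies, and otherwise $Z$ is a $2$-group.

We now know that every non-trivial element lies in exactly one maximal cyclic subgroup, and the rest is the classical count. Assume $G\neq e$. Let $c_i$ be the orders of the maximal cyclic subgroups up to conjugacy, and let $\epsilon_i$ be their indices in their normalizers. We have $\epsilon_i\leq2$. For $c_i>2$ this was shown above. For $c_i=2$, the normalizer is a cyclic or dihedral group with a central maximal cyclic subgroup of order $2$, so its order is at most $4$. Counting non-trivial elements gives
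\[
2-\frac2{|G|}=\sum_i\frac2{\epsilon_i}\Big(1-\frac1{c_i}\Big).
\]
If we list each $c_i$ exactly $2/\epsilon_i$ times, the solutions are $(|G|,|G|)$, $(2,2,|G|/2)$, and $(2,3,c)$ with $c=3,4,5$ and $|G|=12,24,60$. The first two give cyclic and dihedral groups. If $|G|$ is $12$ or $24$ in the last family, a Sylow $3$-subgroup has normalizer $C_3$ or $D_6$. There are then four Sylow $3$-subgroups, and $G$ acts faithfully on them, so $G$ is $A_4$ or $S_4$. If $|G|=60$, a Sylow $5$-subgroup is not normal, and the only such group is $A_5$.
\end{proof}

\section{Slice towers and Postnikov towers}\label{sec:Postnikov}
\subsection{Spherical harmonics}
For $\ell\geq0$, let $\cH_\ell$ be the irreducible real representation of $SO(3)$ of dimension $2\ell+1$. For $\ell<0$, put $\cH_\ell=-\cH_{-\ell-1}$, which again has dimension $2\ell+1$.

\begin{lemma}\label{lem:Harmonic}
For a finite subgroup of $SO(3)$, the sphere $S^{\cH_\ell}$ is $(2\ell+1)$-regular.
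\end{lemma}
\begin{proof}
We may assume $\ell\geq0$. Let $\chi$ be the character of $\cH_\ell$, and for a finite $H\subset SO(3)$ put
\[
E(H)=\sum_{1\neq h\in H}\chi(h)=|H|\dim\cH_\ell^H-(2\ell+1).
\]
We must show that $|E(H)|<|H|$. The weights of $\cH_\ell$ are $-\ell,\dots,\ell$. If $H$ is cyclic of order $m$ and $\ell=qm+r$ with $0\leq r<m$, then $\dim\cH_\ell^H=2q+1$. Hence $E(H)=m-2r-1$, which has absolute value at most $m-1$. In general, we sort the non-trivial elements of $H$ by their axes of rotation. If $C$ runs over the corresponding cyclic subgroups, then
\[
|E(H)|\leq\sum_C|E(C)|\leq\sum_C(|C|-1)=|H|-1.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:Harmonic}
Let $G$ be a finite subgroup of $SO(3)$, let $X$ be any $G$-spectrum, and put $V=\cH_\ell$ and $\mM=\mpi_VX$. For $n=2\ell$ and $n=2\ell+1$, the slice section $P^nX$ is the twisted Postnikov section $Q^nX$ for $L=S^V$, so that
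\[
\mpi_{V+k}P^nX=\begin{cases}\mpi_{V+k}X & k<0,\\ \mM/F_V^{n+1}\mM & k=0,\\ 0&k>0.\end{cases}
\]
The odd slices are
\[
P^{2\ell+1}_{2\ell+1}X\simeq\Sigma^VH\big(F_V^{2\ell+1}\mM/F_V^{2\ell+2}\mM\big),
\]
and $\mpi_{V+k}P^{2\ell+2}_{2\ell+2}X=0$ unless $k=0$ or $1$.
\end{thm}
\begin{proof}
All but the last assertion follow from Lemmas~\ref{lem:Harmonic} and~\ref{lem:Tilt}. The last follows from Proposition~\ref{prop:Test} and Corollary~\ref{cor:Test}, since $d_V(H)\leq\lceil(2\ell+2)/|H|\rceil$ and $\lfloor(2\ell+2)/|H|\rfloor\leq d_V(H)+1$.
\end{proof}

\subsection{The converse}
\begin{defn}
We say that $P^n$ is \emph{of Postnikov type} if there is an $L$ such that for all $X$, the map $\mpi_{L+k}X\to\mpi_{L+k}P^nX$ is an isomorphism for $k<0$, and its target is zero for $k>0$.
\end{defn}

\begin{thm}\label{thm:Rotation}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
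\item $G$ embeds in $SO(3)$.
\item Every $P^n$ is of Postnikov type.
\item The functors $P^2$, $P^3$, and $P^5$ are of Postnikov type.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:Harmonic}, only (3)$\Rightarrow$(1) remains. Suppose that $L$ exhibits $P^{n-1}$ as being of Postnikov type, and let $d=d_L$. Let $\m B$ be a non-zero $H$-Mackey functor vanishing on proper subgroups. Then $X=G_+\wedge_H\Sigma^jH\m B$ is a $j|H|$-slice, and $\mpi_{L+k}X\neq0$ exactly for $k=j-d(H)$. We have $P^{n-1}X\simeq\ast$ for $j=\lceil n/|H|\rceil$, and $P^{n-1}X\simeq X$ for the next smaller $j$. Hence
\begin{equation}\label{eq:Window}
d(H)\in\big\{\lceil n/|H|\rceil-1,\ \lceil n/|H|\rceil\big\}\quad\text{for all }H.
\end{equation}
In particular, $d(H)$ is determined by $|H|$ and the parity of $d(H)$. We have such a function for each of $n=3$, $4$, and $6$, and we use them to verify (G1)--(G5). Letters refer to Lemma~\ref{lem:BS}, and $d(z)$ means $d(\langle z\rangle)$.

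Take $n=3$. By (a), $d(H)=d(e)-2$ for every non-trivial abelian $H$ of odd order. Then (b) gives (G1), and (d) gives (G2). A cyclic subgroup of odd order $pq$ has $\Delta=2$, so Corollary~\ref{cor:Delta} gives (G3).

Take $n=4$. Then $d(e)\in\{3,4\}$, involutions have $d(z)\in\{1,2\}$, and $d(H)\in\{0,1\}$ for $|H|\geq4$. Part (c) excludes $Q_8$. For $E\cong C_2^2$, part (b) says that
\begin{equation}\label{eq:Klein}
d(e)+2d(E)=\sum_{1\neq z\in E}d(z).
\end{equation}
The sum is at most $4$ if $d(E)=0$, and it is at least $5$ if $d(E)=1$. So at most one involution of $E$ has $d(z)\equiv d(E)\pmod2$. In $C_2\times C_4$, part (c) gives two such involutions, so this group is excluded.

Suppose that $H\cong C_2^3$, and fix an involution $z_0\in H$. Summing \eqref{eq:Klein} over the three $E\subset H$ containing $z_0$, and using (b) for $\langle z_0\rangle\lhd H$, we find that
\[
3d(e)+4d(H)=\sum_{1\neq z\in H}d(z).
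\]
By \eqref{eq:Klein}, the function $\theta(z)=d(e)-d(z)\bmod2$ is a homomorphism on any elementary abelian $2$-group. So $d(z)=d(e)-2$ for all seven involutions of $H$, or else for three of them, with the other four sharing a common value. In both cases the sum is congruent to $7(d(e)-2)\equiv3d(e)+2$ modulo $4$, a contradiction.

It remains to exclude $C_2^2\times C_p$ and to prove (G5). Take $n=4$ if $p\geq5$, and take $n=6$ if $p=3$. Let $C=C_p\times\langle z\rangle$ be cyclic of order $2p$, with $d(z)\equiv d(e)\pmod2$. By (a) and \eqref{eq:Window}, the values of $d$ at $e$, $C_p$, $\langle z\rangle$, and $C$ are
\[
(3,1,1,1)\text{ or }(4,0,2,0)\ \text{ if }p\geq5,\qquad(5,1,3,1)\text{ or }(6,2,2,0)\ \text{ if }p=3 .
\]
In every case $\Delta(C)=2$.

If an element $g$ of order $2^r\geq4$ inverts $C_p$, then by (c) this applies to the involution $z\in\langle g\rangle$. That contradicts Corollary~\ref{cor:Delta}, so (G5) holds.

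Finally, suppose that $E\times C_p\subseteq G$ with $E\cong C_2^2$. Choose an involution $z\in E$ in the kernel of $\theta$, and let $z'$ and $z''$ be the others. Put $u(J)=d(J)-d(J\times C_p)$ for $J\subseteq E$. These numbers are even by (a). We have $u(z')=u(z'')$, because $\theta(z')=\theta(z'')$. Applying (b) to $e\lhd E$ and to $C_p\lhd E\times C_p$ gives
\[
2=\Delta(C)=u(e)-u(z)=2u(z')-2u(E)\equiv0\pmod4,
\]
which is absurd. Proposition~\ref{prop:Recognize} now applies.
\end{proof}

\section{Groups with {\EM} slices}\label{sec:Classification}
In Theorem~\ref{thm:Balanced}, each slice had to be twisted by the sphere we started with. We now allow each slice its own twist, and we ask for Hill's conclusion for all suspensions at once.

\begin{thm}\label{thm:Classification}
Let $G$ be a finite group.
\begin{enumerate}
\item Every slice of every $G$-spectrum is a twisted {\EM} spectrum if and only if $G$ is cyclic or dihedral of order not divisible by $4$.
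\item Every slice of $\Sigma^VH\mM$ is a twisted {\EM} spectrum, for all $V\in RO(G)$ and all $\mM$, if and only if $G$ is one of these groups or $|G|=4$.
\end{enumerate}
When these statements hold, the twists can be taken to be virtual representation spheres. For the groups in \textup{(1)}, all slices are given by the formula of Theorem~\ref{thm:Formula}.
\end{thm}

\subsection{Constructing the twists}
\begin{prop}\label{prop:Exist}
If $G$ is cyclic or dihedral of order not divisible by $4$, then for each $n$ there is a $V_n\in RO(G)$ such that $S^{V_n}$ is $n$-regular.
\end{prop}
\begin{proof}
Lemma~\ref{lem:Harmonic} handles odd $n$, and we may take $V_{-n}=-V_n$. So let $n=2k\geq0$.

First let $G$ be $C_m$ or $D_{2m}$ with $m$ odd, regarded as a subgroup of $O(2)$. Let $\lambda(j)$ be the two-dimensional representation of $O(2)$ with weights $\pm j$, and put
\[
V_{2k}=\lambda(1)+\lambda(3)+\dots+\lambda(2k-1).
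\]
For a rotation subgroup $C_h$, the dimension of the fixed points is twice the number of odd positive integers less than $2k/h$. As $h$ is odd, $2k/h$ is not an odd integer, so this dimension differs from $2k/h$ by less than $1$. Adjoining a reflection halves both numbers.

The remaining case is $G=C_2\times C_m$ with $m$ odd. Let $U_j$ be the virtual representation just constructed for $C_m$ in dimension $j$, and let $\sigma$ be the sign representation of $C_2$. Put $V_{2k}=U_k+\sigma\otimes(U_{2k}-U_k)$. Its restriction to $C_m$ is $U_{2k}$, and its $C_2$-fixed points are $U_k$. It is therefore $2k$-regular.
\end{proof}

\begin{prop}\label{prop:OrderFour}
If $|G|=4$, then every slice of $\Sigma^VH\mM$ is $S^U$-EM for some $U\in RO(G)$.
\end{prop}
\begin{proof}
Slices of odd degree are covered by Theorem~\ref{thm:Harmonic}, and those of degree divisible by $4$ by \eqref{eq:Regular}. After suspending by a multiple of $\rho_G$, it remains to consider $A=P^2_2\Sigma^VH\mM$. For $H\neq e$, the spectrum $\Phi^HA$ is $1$-connective and $\Psi^HA$ is $1$-truncated. If $\dim V\neq2$, then $i_e^\ast A\simeq\ast$, so $A$ is $S^1$-EM by Corollary~\ref{cor:Test}.

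If $\dim V=2$, then by \eqref{eq:Four} some subgroup $C$ of order $2$ has $\dim V^C\neq1$. The functor $\Sigma^{\rho_G}I$ takes $A$ to $P^2_2\Sigma^{\rho_G-V}H\mM^\vee$, so we may assume that $\dim V^C\geq2$. Then $X=i_C^\ast\Sigma^VH\mM$ is $\geq2$, and $i_C^\ast A$ is the cofiber of $P_3X\to X$. Hence $\Phi^CA$ is $2$-connective. Let $\sigma$ be the sign representation of $G/C$. The function $d_{1+\sigma}$ is $2$ at $e$ and $C$, and it is $1$ elsewhere. By Corollary~\ref{cor:Test}, $A$ is $S^{1+\sigma}$-EM.
\end{proof}

\subsection{Obstructions}
In this subsection we assume that every slice of every $\Sigma^VH\mM$ is a twisted {\EM} spectrum.

Fix a pair $(V,n)$. Taking direct sums, as at the end of the proof of Theorem~\ref{thm:Formula}, we find a single $L$ such that $P^n_n\Sigma^VH\mM$ is $L$-EM for all $\mM$. By inducing and restricting, the corresponding statement holds for all Mackey functors on any subgroup. We call $d=d_L$ a \emph{witness} for $(V,n)$. The next two lemmas determine some of its values.

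\begin{lemma}\label{lem:ForceOne}
Let $d$ be a witness for $(V,n)$. Then $d(H)=n/|H|$ in each of the following cases:
\begin{enumerate}
\item[(i)] $|H|\dim V^H=n$;
\item[(ii)] $(V,n)=(2,4)$ and $|H|=4$;
\item[(iii)] $(V,n)=(p,2p)$ and $|H|=p$ is an odd prime.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to find an $H$-Mackey functor $\mM$ such that $A=P^n_n\Sigma^VH\mM$ is geometric and not contractible. Indeed, $\Phi^HA\simeq\Psi^HA$ is then concentrated both in degree $n/|H|$ and in degree $d(H)$. In case (i), any non-zero $\mM$ vanishing on proper subgroups will do.

In the other cases $H$ is a $p$-group, with $p=2$ in (ii). Let $\mM$ be the subfunctor of the constant functor $\m{\F}_p$ which is $0$ at $H$ and $\F_p$ at proper subgroups. For a representation $U$ with $U^H=0$, Bredon cohomology satisfies
\[
\tilde H^i_H(S^U;\mM)\cong H^{i-1}(S(U)/H;\F_p).
\]
We use \eqref{eq:Regular}. In case (ii), the value of $\mpi_{\rho_H}\Sigma^2H\mM$ at $H$ is $H^0(S(\bar\rho_H)/H;\F_2)\neq0$. Its value at a proper subgroup $K$ is $\tilde H^0(S(\bar\rho_H)/K;\F_2)=0$. In case (iii), the value of $\mpi_{2\rho_H}\Sigma^pH\mM$ at $e$ is zero. Its value at $H$ is $H^{p-3}(S(2\bar\rho_H)/H;\F_p)$, which is non-zero because this is a lens space of dimension $2p-3$.
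\end{proof}

\begin{lemma}\label{lem:ForceTwo}
Let $d$ be a witness for $(V,n)$, and let $K\lhd H$ have odd prime index $p$. Suppose that $m=\dim V^K$ is prime to $p$ and that $m|K|=n$. Let $x$ be the integer with $x\equiv m\pmod2$ and $|x-m/p|<1$. If $x$ lies strictly between $m/p$ and $\dim V^H$, then $d(H)=x$.
\end{lemma}
\begin{proof}
Let $C=H/K$, and consider the $C$-spectra $X=\Sigma^{V^K}H\m{\F}_p$ and $A=P^m_mX$. The pullback $\phi_K^\ast A$ is the $n$-slice of $\Sigma^VH\phi_K^\ast\m{\F}_p$, so $A$ is $\Phi^KL$-EM. Hence $\Phi^CA$ is $d(H)$-connective and $\Psi^CA$ is $d(H)$-truncated.

We claim that $\Phi^CA$ is $(x+1)$-connective and that $\Psi^CA$ is $(x-1)$-truncated. If $m/p<x<\dim V^H$, the second assertion holds because $A\leq m$. The first holds because $X\geq m$, so that $A$ is the cofiber of $P_{m+1}X\to X$, where $\Phi^CP_{m+1}X$ is $x$-connective and $\Phi^CX$ is $(x+1)$-connective. If $\dim V^H<x<m/p$, the first assertion holds because $A\geq m$. The second holds because $X\leq m$, so that $A$ is the fiber of $X\to P^{m-1}X$, where $\Psi^CX$ is $(x-1)$-truncated and $\Psi^CP^{m-1}X$ is $x$-truncated.

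Applying $\Phi^C$ to $F(\tilde EC,A)\to A\to F(EC_+,A)$ gives a cofiber sequence
\[
\Psi^CA\to\Phi^CA\to A^{tC}.
\]
The underlying spectrum of $A$ is $\Sigma^mH\F_p$, so the Tate spectrum has non-zero homotopy in every degree. By the claim, $\pi_{x+1}\Phi^CA\neq0$ and $\pi_{x-1}\Psi^CA\neq0$. Thus $|d(H)-x|\leq1$. By Lemma~\ref{lem:ForceOne}(i) and Lemma~\ref{lem:BS}(a), we also have $d(H)\equiv d(K)=m\equiv x\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Classification}]
Sufficiency in both parts follows from Theorem~\ref{thm:Formula} and Propositions~\ref{prop:Exist} and~\ref{prop:OrderFour}. We prove necessity in (2).

Suppose that $G$ has a subgroup of order $8$, and let $Z$ be a central subgroup of order $2$ in it. By Lemma~\ref{lem:ForceOne}, a witness for $(2,4)$ has $d(Z)=2$ and takes the value $1$ on all subgroups of order $4$. This contradicts \eqref{eq:Four}.

Suppose that $|G|$ is divisible by $4$ and by an odd prime $p$. A witness for $(p,2p)$ takes the value $p$ on all subgroups of order $2$, so $d(e)$ is odd by \eqref{eq:Four}. It also has $d(C_p)=2$, contradicting Lemma~\ref{lem:BS}(a).

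So either $|G|=4$ or $4\nmid|G|$, and we assume the latter. Then (G4) and (G5) hold automatically. We check the other three conditions with Lemmas~\ref{lem:ForceOne}(i) and~\ref{lem:ForceTwo}.

For an odd prime $p$, a witness for $(p+1,p+1)$ has $d(e)=p+1$ and takes the value $2$ on all subgroups of order $p$. For $H\cong C_p\times C_p$, Lemma~\ref{lem:BS}(b) would give $p\,d(H)=p+1$. So (G1) holds.

Condition (G2) is vacuous for $p=3$. For $p\geq5$, a witness for $(3,3)$ has $d(e)=3$ and $d(C_p)=1$, so (G2) follows from Lemma~\ref{lem:BS}(d).

Suppose that $C_q\times D_{2p}\subseteq G$. Write $\{p,q\}=\{r,t\}$ with $r<t$, and let $C=C_r\times C_t$. Let $j$ be the least integer with $2rj>t$. Then
\[
t<2rj<3t\qquad\text{and}\qquad0<2j<t.
\]
As $4\nmid|G|$, the group $G$ has a subgroup of odd order and index $2$. This is cyclic by (G1), (G2), and Miller-Moreno. An involution acts on its Sylow $r$-subgroup by $\pm1$, so $G$ has a two-dimensional representation $\lambda$ with $\lambda^{C_r}=0$. The representation $V=2j+(r-1)j\lambda$ has
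\[
\dim V=2rj\qquad\text{and}\qquad\dim V^{C_r}=2j.
\]
By Artin's induction theorem, the functions $U\mapsto\dim U^J$ on $RO(G)$, for non-conjugate cyclic subgroups $J$, are linearly independent \cite[\S13.1]{Serre}. We may therefore add a virtual representation to $V$ which preserves these two dimensions and makes $\dim V^{C_t}$ and $\dim V^C$ as large as we like, with any signs. We arrange that $2$ lies strictly between $2rj/t$ and $\dim V^{C_t}$, and that $\dim V^C<0$.

Let $d$ be a witness for $(V,2rj)$. Then $d(e)=2rj$ and $d(C_r)=2j$. Lemma~\ref{lem:ForceTwo}, applied to $e\lhd C_t$ and $C_r\lhd C$, gives $d(C_t)=2$ and $d(C)=0$. Hence $\Delta(C)=2j(r-1)-2\equiv2\pmod4$, contradicting Corollary~\ref{cor:Delta}. So (G3) holds.

By Proposition~\ref{prop:Recognize}, $G$ embeds in $SO(3)$. Since $4\nmid|G|$, it is cyclic or dihedral. This proves (2).

For necessity in (1), it remains to exclude the groups of order $4$. By Theorem~\ref{thm:Formula} with $n=2$, we would have $d_L(e)=2$ and $d_L(C)=1$ for all $C$ of order $2$. This contradicts \eqref{eq:Four}.
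\end{proof}

For cyclic $2$-groups we can say exactly which degrees fail. This extends Wilson's example for $C_4$.

\begin{cor}
For $G=C_{2^k}$, all $n$-slices are twisted {\EM} spectra if and only if $n$ is odd or divisible by $2^k$.
\end{cor}
\begin{proof}
Sufficiency is Theorem~\ref{thm:Harmonic} and \eqref{eq:Regular}. Suppose that $n=2^au$ with $u$ odd and $0<a<k$. Theorem~\ref{thm:Formula} would give $d_L(C_{2^{a-1}})=2u$ and $d_L(C_{2^a})=u$, contradicting Lemma~\ref{lem:BS}(c).
\end{proof}

\section{Open water}
Theorem~\ref{thm:Formula} reduces the question of whether all $n$-slices are twisted {\EM} spectra to a question about dimension functions. We have not listed the pairs $(G,n)$ for which the answer is yes. Even the groups for which it is yes for all odd $n$ form a larger class than the rotation groups.

\begin{example}
Let $G=E\times C_7$ with $E=C_2^2$, and let $n$ be odd. Write $n=4k+\epsilon$ with $\epsilon=\pm1$, and put $U_n=k\rho_E+\epsilon$, which is $n$-regular for $E$. If $7\nmid n$, the $n$-visible subgroups are $C_7$ and the subgroups of $E$. Theorem~\ref{thm:Formula} then applies to $U_n+V_n-n$, where $V_n$ is $n$-regular for $C_7$. If $n=7m$, then $U_n-U_m$ is divisible by $2$ in $RO(E)$. For a faithful two-dimensional representation $\lambda$ of $C_7$, the virtual representation $U_m+\lambda\otimes\frac12(U_n-U_m)$ is $n$-regular. So all odd slices for $G$ are twisted {\EM} spectra, although $G$ does not embed in $SO(3)$.
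\end{example}

The divisibility here uses that $7\equiv-1\pmod8$, so we expect the full list of such groups to involve congruences on the primes dividing $|G|$.

There is also a quantitative question. For the groups in Theorem~\ref{thm:Classification}(1), each slice has at most one non-zero homotopy Mackey functor after a suitable twist. For the other rotation groups, two are enough, and one is not. We do not know the least number which suffices for a general finite group.

\end{document}
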